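\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\numberwithin{equation}{section}

\newcommand\Spin{\operatorname{Spin}}
\newcommand\SO{\operatorname{SO}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\Res{\operatorname{Res}}
\newcommand\tr{\operatorname{tr}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathcal{P}}
\newcommand\MM{\mathcal{M}}
\newcommand\HH{\mathcal{H}}
\newcommand\XX{\mathcal{X}}
\newcommand\OO{\mathcal{O}}
\newcommand\LL{\mathcal{L}}
\newcommand\frg{\mathfrak{g}}
\newcommand\nord[1]{{:}\,#1\,{:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Pfaffian sections and Clifford modules]{Pfaffian sections, Clifford modules and the symplectic strange duality}
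\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Belkale's theorem that the pfaffian sections
attached to theta characteristics are projectively flat for the
WZW/Hitchin connection. Each of them is the restriction of a linear
form on an exterior algebra, and the connection preserves the kernel
of this form by the Leibniz rule. The Verlinde formula is not used.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth connected complex projective curve of genus
$g\geq2$, and let $\MM_{\Spin(r)}(X)$, $r\geq3$, be the stack of
$\Spin(r)$-bundles on it. We denote such a bundle and its associated
orthogonal vector bundle by the same letter. Given a theta
characteristic $\kappa$, the pfaffian construction \cite{ls} produces
a line bundle $\PP$ on this stack, independent of $\kappa$ up to
isomorphism, and a section $s_\kappa$, defined up to a scalar. The
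square of $\PP$ is the determinant bundle, and
\begin{equation}\label{zeros}
s_\kappa(E)=0\iff H^0(X,E\otimes\kappa)\neq0.
\end{equation}
It is well known that $s_\kappa\neq0$ if $r$ is even, or if $\kappa$
is even, that is, if $h^0(\kappa)$ is even (Remark~\ref{nonzero}
recalls why).

Now let $\XX\to S$ be a family of such curves $X_s$, each equipped
with a theta characteristic $\kappa$. The vector bundle on $S$ with
fibers $H^0(\MM_{\Spin(r)}(X_s),\PP)$ carries the projective WZW
connection \cite{tuy}, which is also Hitchin's connection \cite{L}.
We reprove Theorems 1.1 and 1.2 of \cite{B}, stated here together.

\begin{theorem}[Belkale]\label{main}
If $r$ is even or $\kappa$ is even, then $s_\kappa$ is projectively
flat: the lines
$\CC s_\kappa\subseteq H^0(\MM_{\Spin(r)}(X_s),\PP)$ form a subbundle
preserved by the connection.
\end{theorem}

This is the result that carries Beauville's symplectic strange duality
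\cite{bea} from generic curves, where it is due to Abe \cite{a1,a2},
to all curves (Corollary~\ref{dual}).

Belkale's proof decomposes the whole space of sections under the group
$J_2$ of two-torsion line bundles. He passes to the regularly stable
locus of the coarse moduli space and shows that $J_2$ preserves
Hitchin's connection. He determines the character of each $s_\kappa$
from the Weil pairing computation in \cite[\S5]{bls}. Finally the
Verlinde formula \cite{ox} shows that the nonzero isotypical
components are lines. Mukhopadhyay and Wentworth \cite{MW} follow the
same route for twisted spin bundles.

None of these steps occurs below. We treat one $\kappa$ at a time, and
both parities of $r$ at once, starting from the definition of the WZW
connection. Fix $x\in X$ and put $W=\CC^r\otimes H^0(X-x,\kappa)$.
Sections of $\PP$ are linear forms on a vacuum module $\HH$, and $\HH$
lies in a Clifford module $F$ which is isomorphic to the exterior
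algebra of $W$. So $WF$ is a hyperplane in $F$. The proof consists of
two observations.
\begin{enumerate}
\item The linear form with kernel $WF$ restricts to $s_\kappa$,
because it vanishes at the same bundles.
\item The connection preserves $WF$, because the Lie derivative of a
section of $\kappa$ is a section of $\kappa$.
\end{enumerate}
Since different $\kappa$ are never compared, we do not recover the
theorem of Pauly and Ramanan \cite{PR} that the nonzero $s_\kappa$
form a basis, which \cite{B} obtains as a by-product.

The tools come from the theory of free fermions and are not new. The
module $F$ is the spin representation of Frenkel \cite{F} and
Kac--Peterson \cite{KP}. Lemma~\ref{sug} is the equality of the
Sugawara and fermionic stress tensors (see \cite{GNO}). We include
proofs of both facts. Pfaffian line bundles are related to Clifford
modules in \cite[Ch.~12]{PS}, \cite{Bo} and \cite[\S4]{BD}. Lines of
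fermionic coinvariants and their own connections appear in
\cite{AGMV,KNTY,AU}; see also \cite{FKP}. Our contribution is to
combine these ideas into a proof of Theorem~\ref{main}, which we have
not found in the literature.

\section{Reformulation in terms of Clifford modules}

\subsection{Conformal blocks}\label{blocks}
Let $V=\CC^r$, with orthonormal basis $e_1,\dots,e_r$. Put
$G=\Spin(r)$, $\frg=\mathfrak{so}(V)$, $LG=G(\CC((z)))$ and
$\MM=\MM_G(X)$. Choose $x\in X$ and a coordinate $z$ at $x$, and write
$X^*=X-x$ and $\frg(X^*)=\frg\otimes\OO(X^*)$.

Let $\hat\frg$ be the central extension of $\frg((z))$ with cocycle
$\frac12\Res\tr(a'b)\,dz$, the trace being taken in $V$. By the
residue theorem $\frg(X^*)$ is a subalgebra of $\hat\frg$. Let $\HH$
be the irreducible $\hat\frg$-module on which the central element acts
by $1$ and which is generated by a vector $v$ killed by $\frg[[z]]$.
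It is integrable, so $LG$ acts projectively on it. For $\gamma\in LG$
let $v_\gamma$ be the translate of $v$, defined up to a scalar.

We use the standard dictionary through which the WZW connection is
defined on sections of $\PP$ (see \cite{BL,KNR,ls}, and
\cite[\S1]{bls} for groups with several simple factors).
\begin{enumerate}
\item[(a)] Every $G$-bundle on $X$ is isomorphic to some $E_\gamma$,
$\gamma\in LG$. Here $E_\gamma$ is trivial on $X^*$, and its sections
on the formal disc at $x$ form the lattice $\gamma V[[z]]$.
\item[(b)] The stack $\MM$ is smooth and $H^0(\MM,\OO)=\CC$. A line
bundle on $\MM$ is determined by its levels, one integer for each
simple factor of $\frg$. If it has a nonzero section, these are
nonnegative. The levels of $\PP$ are those of the form $\frac12\tr$,
namely $1$ for $r\geq5$, $(1,1)$ for $r=4$, and $2$ for $r=3$.
\item[(c)] $H^0(\MM,\PP)$ is the space of linear forms $\phi$ on $\HH$
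which kill $\frg(X^*)\HH$. The section $\phi$ vanishes at $E_\gamma$
if and only if $\phi(v_\gamma)=0$.
\end{enumerate}

\subsection{The Clifford module}
For a commutative $\CC$-algebra $R$ put
$$U_R=V\otimes R((z)),\qquad U_R^+=V\otimes R[[z]],\qquad
\langle u,w\rangle=\Res\,(u,w)\,dz.$$
We omit the subscript when $R=\CC$. The Clifford algebra of $U_R$ has
generators $\psi(u)$, $R$-linear in $u\in U_R$, and relations
$\psi(u)\psi(w)+\psi(w)\psi(u)=\langle u,w\rangle$. Let $F_R$ be its
quotient by the left ideal generated by $\psi(U_R^+)$, and let $v$ be
the class of $1$. For a submodule $W\subseteq U_R$ write $WF_R$ for
the span of $\psi(W)F_R$.

If $W$ is any isotropic complement of $U_R^+$, then
\begin{equation}\label{wedge}
\textstyle\bigwedge_R W\xrightarrow{\ \sim\ }F_R,\qquad
w_1\wedge\dots\wedge w_k\mapsto\psi(w_1)\cdots\psi(w_k)v.
\end{equation}
Indeed $\bigwedge_R W$ is a Clifford module, with $W$ acting by
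multiplication and $U_R^+$ by contraction. The map \eqref{wedge} is a
map of Clifford modules, and $v\mapsto1$ defines its inverse. The
choice $W=V\otimes z^{-1}R[z^{-1}]$ shows that $F_R=R\otimes F$, and
that each vector is killed by $\psi(z^NU^+_R)$ for large $N$. The
infinite sums of operators below are therefore finite on each vector,
and identities proved over $\CC$ extend to $R$.

For $i\neq j$ define $a_{ij}\in\frg$ by
$a_{ij}(u)=(e_j,u)e_i-(e_i,u)e_j$, and put
$$\psi_i(t)=\sum_{n\in\mathbb Z}\psi(e_iz^n)t^{-n-1},\qquad
J_{ij}(t)=\psi_i(t)\psi_j(t)=\sum_{n\in\mathbb Z}J_{ij,n}t^{-n-1}.$$

\begin{lemma}[\cite{F,KP}]\label{spin}
The assignment $a_{ij}z^n\mapsto J_{ij,n}$ defines an action
$a\mapsto\hat a$ of $\hat\frg$ on $F$, and the submodule generated by
$v$ is $\HH$. The projective action of any $\gamma\in LG$ on $\HH$ is
induced by an invertible operator $\hat\gamma$ on $F$, and
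\begin{equation}\label{equiv}
[\hat a,\psi(u)]=\psi(au),\qquad
\hat\gamma\,\psi(u)\,\hat\gamma^{-1}=\psi(\gamma u).
\end{equation}
\end{lemma}
\begin{proof}
The first formula follows from the Clifford relations. Hence
$[\hat a,\hat b]-\widehat{[a,b]}$ commutes with $\psi(U)$. It is then
a scalar, because $v$ generates $F$ and spans the vectors killed by
$\psi(U^+)$. Evaluation on $v$ gives the required cocycle: only the
pairs $J_{ij,n},J_{ij,-n}$ contribute, and $J_{ij,n}J_{ij,-n}v=-nv$
for $n>0$, while $\frac12\tr(a_{ij}^2)=-1$.

Let $a\in\frg_\alpha((z))$ for a root $\alpha$, and let $m$ be a
weight vector of $F=\bigwedge(z^{-1}V[z^{-1}])$. The monomials in
$\hat a^km$ have at least $k-O(1)$ factors, because of their weight,
and their total pole order is $O(k)$. But a nonzero monomial with $d$
factors has total pole order at least $d^2/2r$. So $\hat a$ is locally
nilpotent. Thus $v$, which is killed by $\frg[[z]]$, generates an
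integrable highest weight module, and such a module is irreducible
\cite[Cor.~10.4]{kac}. Finally, the elements $\exp(a)$ generate $LG$,
as $G$ is simply connected, and for them we take
$\hat\gamma=\exp(\hat a)$.
\end{proof}

From now on $v_\gamma=\hat\gamma v$; it is killed by
$\psi(\gamma U^+)$. Applying \eqref{wedge} to $\gamma^{-1}W$ and
translating by $\hat\gamma$, we obtain, for every isotropic
$W\subseteq U_R$,
\begin{equation}\label{line}
U_R=W\oplus\gamma U_R^+\quad\Longrightarrow\quad
F_R=Rv_\gamma\oplus WF_R.
\end{equation}

\subsection{The pfaffian section}
Trivialize $\kappa$ on the formal disc by a section $\sqrt{dz}$ whose
square is $dz$. Laurent expansion embeds
$$W=V\otimes H^0(X^*,\kappa)$$
in $U$, and $W$ is isotropic by the residue theorem. The following
proposition is proved in Section~\ref{identification}.

\begin{proposition}\label{pfaff}
Suppose that $s_\kappa\neq0$, and let $\phi$ be a nonzero linear form
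on $F$ which kills $WF$. Then $\phi|_\HH$ is a nonzero multiple of
$s_\kappa$.
\end{proposition}

\section{The WZW connection and the Segal--Sugawara operators}

The Killing form of $\frg$ is $(r-2)\tr$. For all $r\geq3$, the
Segal--Sugawara operator of a vector field $\ell(z)\partial_z$,
$\ell\in R((z))$, is therefore
\begin{equation}\label{T}
T(\ell)=\frac1{2(r-1)}\Res\ \ell(t)\sum_{i<j}
\nord{J_{ij}(t)J_{ij}(t)}\,dt.
\end{equation}
The normal ordering is recalled in Section~\ref{verification}, and the
sign is the one for which $[T(\ell),\hat a]=\widehat{\ell a'}$. This
operator acts on all of $F_R$ and preserves $\HH_R=R\otimes\HH$. In
Section~\ref{verification} we check that it differentiates elements of
$U_R$ as half-forms:

\begin{lemma}\label{sug}
For $u\in U_R$ we have
$[T(\ell),\psi(u)]=\psi(\ell u'+\tfrac12\ell'u)$.
\end{lemma}

Theorem~\ref{main} is \'etale local on $S$, and we may take $S$ smooth
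since the moduli stack of pairs $(X,\kappa)$ is smooth. So assume that
$S=\operatorname{Spec}R$, that $\kappa$ is a line bundle on $\XX$ with
$\kappa^2\cong K_{\XX/S}$, and that $x$, $z$ and $\sqrt{dz}$ have been
chosen over $S$. A vector field $\xi$ on $S$ lifts to a vector field
$\tilde\xi$ on the affine scheme $\XX^*=\XX-x$. Near $x$ we have
$\tilde\xi=\xi+\ell\partial_z$ with $\ell\in R((z))$, where $\xi$ acts
on coefficients. By definition \cite{tuy}, the WZW connection is
induced by the operator
$$\nabla_\xi=\xi+T(\ell)$$
on $\HH_R/\frg(\XX^*)\HH_R$, and so on the dual bundle, whose fibers
are the spaces $H^0(\MM_G(X_s),\PP)$. The same formula defines
$\nabla_\xi$ on $F_R$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $W=V\otimes H^0(\XX^*,\kappa)\subseteq U_R$. For $\gamma\in LG$
the bundle $E_\gamma$ is defined on all of $\XX$, and taking polar
parts along $x$ gives
\begin{equation}\label{cech}
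H^0(E_\gamma\otimes\kappa)=W\cap\gamma U_R^+,\qquad
H^1(E_\gamma\otimes\kappa)=U_R/(W+\gamma U_R^+).
\end{equation}
Fix a point of $S$. On the fiber over it $s_\kappa\neq0$, so by
\eqref{zeros} we can choose $\gamma$ with
$H^0(E_\gamma\otimes\kappa)=0$ on that fiber. The Euler characteristic
is zero, so after shrinking $S$ both modules in \eqref{cech} vanish.
By \eqref{line} there is an $R$-linear form $\phi:F_R\to R$ with
kernel $WF_R$ and $\phi(v_\gamma)=1$. By Proposition~\ref{pfaff},
$\phi|_{\HH_R}$ spans the line $\CC s_\kappa$ at every point of $S$.

The field $\tilde\xi$ acts on $K_{\XX^*/S}$ by Lie derivative. It
therefore acts on $\kappa$: if $\sigma$ is a local generator and
$\tilde\xi(\sigma^2)=h\sigma^2$, then
$\tilde\xi(f\sigma)=(\tilde\xi f+\frac12hf)\sigma$. As
$\tilde\xi(dz)=\ell'dz$, the resulting action on $W$ is
$\tilde\xi w=\xi w+\ell w'+\frac12\ell'w$. Lemma~\ref{sug} now gives
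$$\nabla_\xi\bigl(\psi(w)m\bigr)=\psi(\tilde\xi w)m+\psi(w)\nabla_\xi m
\qquad(w\in W,\ m\in F_R).$$
So $\nabla_\xi$ preserves $WF_R$. The $R$-linear form
$\nabla_\xi\phi=\xi\circ\phi-\phi\circ\nabla_\xi$ then kills
$WF_R=\ker\phi$, and hence lies in $R\phi$. Restricting to $\HH_R$
proves the theorem.
\end{proof}

\section{The proof of Proposition~\ref{pfaff}}\label{identification}

By \eqref{zeros}, \eqref{cech} for $R=\CC$, and Riemann--Roch, we have
$U=W\oplus\gamma U^+$ whenever $s_\kappa(E_\gamma)\neq0$. Such
$\gamma$ exist, so $F/WF$ is a line by \eqref{line}.

\emph{The form $\phi$ defines a section of $\PP$.} The Lie algebra
$\frg(X^*)$ preserves $W$, so by \eqref{equiv} it acts on the line
$F/WF$. It equals its own commutator, so it acts by zero. Thus $\phi$
kills $\frg(X^*)\HH$, and (c) applies.

\emph{This section has the same zeros as $s_\kappa$.} If
$s_\kappa(E_\gamma)\neq0$, then $\phi(v_\gamma)\neq0$ by \eqref{line}.
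If $s_\kappa(E_\gamma)=0$, choose $0\neq w\in W\cap\gamma U^+$ and
$u\in U$ with $\langle w,u\rangle=1$. Since $\psi(w)v_\gamma=0$, we
get $v_\gamma=\psi(w)\psi(u)v_\gamma\in WF$, and $\phi(v_\gamma)=0$.

\emph{Nonzero sections of $\PP$ with the same zeros are proportional.}
Call the sum of the levels of $\OO(D)$ the degree of a divisor $D$ on
$\MM$. By (b), nonzero effective divisors have positive degree, and
the divisors of our two sections have the same degree, which is at
most $2$. If their common support is irreducible, the degree
determines the multiplicity. Otherwise the support has two components,
and all multiplicities are $1$. In either case the divisors are equal,
so the ratio of the sections lies in $H^0(\MM,\OO)=\CC$. \qed

\begin{remark}\label{nonzero}
The nonvanishing of $s_\kappa$, which is taken as known in \cite{B}
(see \cite{PR,bea}), needs no dimension formula either. One can use
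the orthogonal Hecke modification of Abe (see \cite{MW}). Let $E$ be
an $\SO(r)$-bundle and $0\neq\sigma\in H^0(E\otimes\kappa)$. Choose a
point $p$, a coordinate $t$ at $p$, and a local hyperbolic pair
$f_1,f_2$ in $E$ with $(\sigma,f_1)(p)\neq0$. Replacing $f_1,f_2$ by
$t^{-1}f_1,tf_2$ gives an $\SO(r)$-bundle $E'$ with the opposite
Stiefel--Whitney class. For $\tau\in H^0(E'\otimes\kappa)$, the
residue theorem for $(\sigma,\tau)$ shows that $\tau$ is a section of
$E\otimes\kappa$. So $H^0(E'\otimes\kappa)$ is the hyperplane
$(\tau,f_1)(p)=0$ in $H^0(E\otimes\kappa)$. Starting from the trivial
bundle, we reach $h^0=0$ in $rh^0(\kappa)$ steps. If this number is
even, the last bundle lifts to $\Spin(r)$.
\end{remark}

\section{Application to the symplectic strange duality}

We recall how Belkale \cite{B} deduces the duality from
Theorem~\ref{main}; this step is unchanged. Let $\LL$ be the positive
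generator of the Picard group of a stack of symplectic bundles. Tensor
product gives a homomorphism $\Sp(2m)\times\Sp(2n)\to\Spin(4mn)$, and
hence a map
\begin{equation}\label{restrict}
H^0(\MM_{\Spin(4mn)},\PP)\to
H^0(\MM_{\Sp(2m)},\LL^n)\otimes H^0(\MM_{\Sp(2n)},\LL^m).
\end{equation}
Twisting by $\kappa$ identifies $\MM_{\Sp(2m)}$ with the stack
$\MM'_{\Sp(2m)}$ of bundles with a $K_X$-valued symplectic form. The
image of $s_\kappa$ under \eqref{restrict} then becomes Beauville's
map \cite{bea}
\begin{equation}\label{SD}
H^0(\MM'_{\Sp(2m)},\LL^n)^*\to H^0(\MM_{\Sp(2n)},\LL^m).
\end{equation}

\begin{corollary}[Abe, Belkale]\label{dual}
The rank of \eqref{SD} is the same for all curves of genus $g$, and
\eqref{SD} is an isomorphism for each of them.
\end{corollary}
\begin{proof}
The map \eqref{restrict} comes from a conformal embedding, so it
respects the projective WZW connections \cite{nt,B09}. By
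Theorem~\ref{main} the image of $s_\kappa$ is a projectively flat
tensor, and its rank is therefore locally constant. The moduli space
of curves is connected, and \eqref{SD} is an isomorphism for a generic
curve by \cite{a1,a2}.
\end{proof}

\section{A verification of the commutation relation}\label{verification}

We prove Lemma~\ref{sug}. For a series $B(t)$ of operators, let
$B_+(t)$ and $B_-(t)$ be its parts with nonnegative and negative
powers of $t$. Fix $i\neq j$, write $J=J_{ij}$, and form the normally
ordered products
\begin{align*}
\nord{J(t)J(y)}&=J_+(t)J(y)+J(y)J_-(t),\\
N_i(t,y)&=\psi_{i,+}(t)\psi_i(y)-\psi_i(y)\psi_{i,-}(t).
\end{align*}
These map $F$ to $F[[t,y]][t^{-1},y^{-1}]$, where one may set $y=t$.
The relation $[J_n,J_k]=-n\delta_{n,-k}$ and the Clifford relations
give, as maps from $F$ to $F((t))((y))$,
$$J(t)J(y)=\nord{J(t)J(y)}-\frac1{(t-y)^2},\qquad
\psi_i(t)\psi_i(y)=N_i(t,y)+\frac1{t-y}.$$
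The coefficients of $\psi_{i,+}$ anticommute with each other, as do
those of $\psi_{i,-}$. Hence $N_i$ is antisymmetric in $t,y$, and we
may write $N_i=(t-y)A_i(t,y)$.

The exterior algebra $F$ is a tensor product of $r$ factors, one for
each $e_i$, and $A_i$ acts on the $i$th factor only. So the following
products are defined:
\begin{align*}
-J(t)J(y)&=\psi_i(t)\psi_i(y)\,\psi_j(t)\psi_j(y)\\
&=\frac1{(t-y)^2}+A_i+A_j+(t-y)^2A_iA_j.
\end{align*}
Cancel the double pole and set $y=t$. This gives
$\nord{J(t)J(t)}=-A_i(t,t)-A_j(t,t)$. Each index occurs in $r-1$
pairs, so \eqref{T} becomes
$$T(\ell)=-\frac12\sum_i\Res\ \ell(t)A_i(t,t)\,dt.$$

Let $u=\sum_iu_i(z)e_i$. The Clifford relations give
$$[N_i(t,y),\psi(u)]=\psi_i(t)u_i(y)-u_i(t)\psi_i(y).$$
Since $A_i(t,t)=\partial_tN_i(t,y)|_{y=t}$, we get
$[A_i(t,t),\psi(u)]=u_i\psi_i'-u_i'\psi_i$. Integrating by parts,
$$[T(\ell),\psi(u)]
=\frac12\sum_i\Res\,\bigl((\ell u_i)'+\ell u_i'\bigr)\psi_i(t)\,dt
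=\psi\bigl(\ell u'+\tfrac12\ell'u\bigr),$$
as required. \qed

\end{document}
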